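\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\exc}{exc}

\title{Tight Approximation Schemes for Euclidean TSP\\ with Hyperplane Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In TSP with hyperplane neighborhoods, one seeks a shortest tour that meets each of $n$ given hyperplanes in $\R^d$. For fixed $d$, Antoniadis, Fleszar, Hoeksma, and Schewior gave a $(1+\eps)$-approximation algorithm with running time $2^{O(1/\eps)^{d^2}}n$.

We determine the right power of $1/\eps$ in every fixed dimension $d\ge3$. We give a deterministic scheme with running time $2^{O(\eps^{-1/2})}n$, and prove that under Gap-ETH this is optimal for all $d\ge4$, up to the constant in the exponent. Dimension three behaves differently. There we achieve time $2^{\Ot(\eps^{-1/5})}n$ and rule out time $2^{o(\eps^{-1/5})}\,\mathrm{poly}(n)$ under Gap-ETH. Both algorithms rest on a regularity theorem for optimal tours. It implies that some $(1+\eps)$-approximate tour has only $O(\eps^{-1/2})$ vertices.
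\end{abstract}

\section{Introduction}

The Traveling Salesperson Problem with Neighborhoods, introduced by Arkin and Hassin~\cite{AH}, asks for a shortest tour that meets every region in a given collection. We study the case of hyperplanes in a Euclidean space of fixed dimension $d$. For $d=2$ the problem is solvable in polynomial time~\cite{Jonsson}. Dumitrescu and Mitchell~\cite{DM} asked about $d=3$, and Dumitrescu and T\'oth~\cite{DT} found a constant-factor approximation for every fixed $d$. The best previous result that we know of is the approximation scheme of Antoniadis, Fleszar, Hoeksma, and Schewior~\cite{AFHS}, which takes time $2^{O(1/\eps)^{d^2}}n$. Its dependence on $n$ is optimal. This paper is about the dependence on $\eps$.

\paragraph{Further Related Work.}
For flats of dimension between $1$ and $d-2$ the problem is APX-hard~\cite{AKLV}, so points and hyperplanes are the only proper flats for which one can expect an approximation scheme. For points, the optimal dependence on $\eps$ under the Gap Exponential Time Hypothesis (Gap-ETH) is $2^{\Theta(\eps^{1-d})}$~\cite{KNW}. Kisfaludi-Bak, Naranjo, and Odak~\cite{KNO} recently studied polytopes of minimum volume or surface area that meet given semialgebraic sets. They obtain the dependence $2^{\Ot(\eps^{(1-d)/2})}$ and a nearly matching conditional lower bound. In both problems the power of $1/\eps$ grows with the dimension.

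\paragraph{Our Contribution and Techniques.}
For hyperplanes, the power stops growing at $d=4$. Below, $\Ot$ hides factors polylogarithmic in $1/\eps$.

\begin{theorem}\label{thm:upper}
For fixed $d$ and any $\eps\in(0,1]$, a $(1+\eps)$-approximate tour of $n$ hyperplanes in $\R^d$ can be computed deterministically in time $2^{O(\eps^{-1/2})}n$. For $d=3$, it can be computed deterministically in time $2^{\Ot(\eps^{-1/5})}n$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Assume Gap-ETH. On inputs of length $N$, no approximation scheme runs in time $2^{o(\eps^{-1/2})}N^{O(1)}$ for any fixed $d\ge4$, or in time $2^{o(\eps^{-1/5})}N^{O(1)}$ for $d=3$.
\end{theorem}

Our first algorithm keeps the outline of~\cite{AFHS}: enumerate a family of template tours, and place each one by a linear program, following an idea from~\cite{DT}. What changes is the family. The analysis in~\cite{AFHS} approximates the convex hull of an optimal tour, whereas we approximate the tour as a curve. We show that it can be cut into $O(k)$ arcs, each only $k^{-3}\opt$ longer than its chord, however thin the hull is. Covering such an arc by a small zigzag costs about as much again, so $k=\Theta(\eps^{-1/2})$ suffices. We measure flatness at all scales in the spirit of Jones~\cite{Jones}. Adaptive dyadic partitions and their encoding come from approximation theory~\cite{BS,CDDD}.

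For $d=3$, we show that $\Ot(\sqrt k)$ of these arcs split the problem into two independent parts. Covering just those arcs costs $\Ot(k^{-5/2})\opt$, so separators of size about $\eps^{-1/5}$ suffice. As in~\cite{MP}, the algorithm guesses separators of the unknown solution.

Our reductions force the tour to follow a nearly flat polygon and encode choices by small detours of equal cost. Similar plans were used for other kinds of regions in~\cite{EFS,AKLV,DJ,KNO}. The main new ingredient is a rigidity lemma, a quantitative relative of Cauchy's perimeter formula, which enforces the polygon using hyperplanes alone. For $d=3$ we spread a formula of size $m$ over an $O(m)\times O(m)$ grid, as Marx~\cite{Marx} did for planar problems.

\paragraph{Overview of this Paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:struct} constructs the templates, Section~\ref{sec:alg} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:disc} lists what remains open.

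\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem Definition.}
The input consists of $n$ hyperplanes with integer coefficients. A \emph{tour} $T$ is a closed polyline, and $|T|$ is its length. It is \emph{feasible} if it meets every hyperplane. Since a tour is connected, this holds if and only if its convex hull meets every hyperplane. The minimum length $\opt$ is attained, because for each visiting order we minimize a sum of norms of edge vectors over an affine space. If $\opt=0$, then Gaussian elimination finds a common point, so we assume $\opt>0$.

\paragraph{Computational Model.}
As in~\cite{AFHS}, the upper bounds count arithmetic operations. We only compare lengths approximately. The lower bounds are in the bit model. Hidden constants may depend on $d$.

\paragraph{Notation.}
For the analysis of the algorithms, we scale so that $\opt=1$. Let $\gamma\colon\R\to\R^d$ be a $1$-periodic unit-speed parametrization of an optimal tour, and let $K$ be its convex hull. Then
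\begin{equation}\label{eq:min}
\text{every tour whose convex hull contains $K$ has length at least $1$.}
\end{equation}
For an interval $I$, let $cI$ be the concentric interval of length $c|I|$, and let $\ell_I$ be the affine map that agrees with $\gamma$ at the endpoints of $I$. Put
\[
V(I)=\int_I|\gamma'-\ell_I'|^2=\min_{v\in\R^d}\int_I|\gamma'-v|^2,\qquad w(I)=\max_I|\gamma-\ell_I|.
\]
The function $V$ is monotone and superadditive, $V(I)\le|I|$, and $w(I)\le\sqrt{V(I)|I|}$.

Fix a rational piecewise linear loop $\xi\colon[0,1]\to\R^d$ with $\xi(0)=\xi(1)=0$ whose convex hull contains the unit ball. The \emph{wiggle of amplitude $A$} on $I=[a,b]$ is $\phi(s)=A\,\xi((s-a)/|I|)$. It satisfies $\int_I|\phi'|^2=O(A^2/|I|)$. Since $x\le(1+x^2)/2$,
\begin{equation}\label{eq:replace}
\text{the path $\ell_I+\phi$ has length at most }|I|-\tfrac12V(I)+O(A^2/|I|).
\end{equation}

\paragraph{Preliminary Observations.}
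Let $\nu(s)=\gamma'(s-)-\gamma'(s+)$. This vector vanishes except at vertices of the tour, where it is an outer normal of $K$.

\begin{lemma}\label{lem:normal}
For all $s$ and all $x\in K$, we have $\ip{\nu(s)}{\gamma(s)-x}\ge0$.
\end{lemma}
\begin{proof}
We may assume that $p=\gamma(s)$ and $x$ are distinct vertices. Moving $p$ to $p+t(p-x)$ with $t>0$ keeps $K$ inside the hull and changes the length by $t\ip{\nu(s)}{p-x}+O(t^2)$. Now use~\eqref{eq:min}.
\end{proof}

\begin{lemma}\label{lem:cover}
Let a path on $[a,b]$ be pointwise within $\rho$ of an affine map $\ell$. Add wiggles on non-overlapping subintervals, one of them of amplitude at least $18\rho$. Then the hull of the resulting path contains the ball of radius $2\rho$ around $\ell(s)$ for every $s\in[a,b]$ at distance at least $(b-a)/6$ from $a$ and $b$.
\end{lemma}
\begin{proof}
Let $u$ be a unit vector. At some time $s'$, the path exceeds $\ell$ by at least $17\rho$ in direction $u$. Write $s$ as a convex combination of $s'$ and an endpoint. The weight of $s'$ is at least $1/6$, so some point of the hull exceeds $\ell(s)$ by at least $17\rho/6-5\rho/6=2\rho$ in direction $u$.
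\end{proof}

\section{Structural Results}\label{sec:struct}

This section proves the following lemma.

\begin{lemma}\label{lem:templates}
In time $2^{O(\eps^{-1/2})}$ one can list tours with $O(\eps^{-1/2})$ vertices each, such that for every input some listed tour has a scaled translate that is feasible and has length at most $(1+\eps)\opt$.
\end{lemma}

The \emph{dyadic intervals} are the eight \emph{roots} $[i/8,(i+1)/8]\subseteq[0,1]$ and the intervals obtained from them by repeated bisection. A dyadic interval $I$ is \emph{$\tau$-heavy} if $V(3I)\ge\tau$. The key fact is a regularity theorem, whose proof we defer to Section~\ref{sec:heavy}.

\begin{theorem}\label{thm:heavy}
For every $\tau>0$, there are $O(\tau^{-1/3})$ intervals that are $\tau$-heavy.
\end{theorem}

\subsection{Encoding the Optimal Tour}

Let $\tau\le1/2$. The parent of a heavy interval is heavy. Hence the maximal dyadic intervals that are not $\tau$-heavy, called \emph{$\tau$-leaves}, partition $[0,1]$ into $O(\tau^{-1/3})$ parts. Each has length at least $\tau/6$.

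Call a partition into intervals \emph{$\tau$-graded} if any two adjacent parts $J,J'$ differ in length by a factor of at most $2$ and satisfy $V(J\cup J')\le\tau$. The $\tau$-leaves, taken cyclically, are $\tau$-graded. Indeed, if $|J'|\ge4|J|$, then the heavy parent $\hat J$ of $J$ satisfies $3\hat J\subseteq3J'$, which is impossible. Moreover, $J\cup J'\subseteq3J'$ when $|J|\le|J'|$.

\begin{lemma}\label{lem:graded}
Let $J_i=[s_i,s_{i+1}]$, $0\le i<r$, be a $\tau$-graded partition with $r\ge2$. Let $\rho_i=\sqrt{\tau|J_i|}$ and $|y_i-\gamma(s_i)|\le\rho_i$. Assume that either $y_0=\gamma(s_0)$ and $y_r=\gamma(s_r)$, or the partition covers one period and all indices are cyclic. Interpolate the $y_i$ linearly, and add on each $J_i$ a wiggle of amplitude between $72\rho_i$ and $144\rho_i$.

The resulting path has length at most $s_r-s_0+O(r\tau)$. Its hull contains the ball of radius $6\rho_i$ around $\gamma(s)$ whenever $s$ lies between the midpoints of $J_{i-1}$ and $J_i$.
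\end{lemma}
\begin{proof}
Let $U=J_{i-1}\cup J_i$. Then $w(U)\le\sqrt3\rho_i$, so on $U$ the interpolant is within $(\sqrt3+\sqrt2)\rho_i\le4\rho_i$ of $\ell_U$. Lemma~\ref{lem:cover} gives the containment.

Write the path as $\bar\gamma+\eta+\phi$, where $\bar\gamma$ interpolates the points $\gamma(s_i)$, $\eta$ interpolates the errors $y_i-\gamma(s_i)$, and $\phi$ consists of the wiggles. We have $\int|\bar\gamma'|^2\le s_r-s_0$ and $\int(|\eta'|^2+|\phi'|^2)=O(r\tau)$. The derivative $\phi'$ has mean zero on each $J_i$, so it is orthogonal to $\bar\gamma'+\eta'$. Finally, $V(U)\le\tau$ implies $|\ell_{J_{i-1}}'-\ell_{J_i}'|=O(\sqrt{\tau/|J_i|})$, and therefore
\[
\int\ip{\bar\gamma'}{\eta'}=\sum_i\ip{\ell'_{J_{i-1}}-\ell'_{J_i}}{\eta(s_i)}=O(r\tau).
\]
The length bound follows from $x\le(1+x^2)/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:templates}]
Translate so that $\gamma(0)=0$, and let $\tau=\Theta(\eps^{3/2})$ be a small enough power of two. For a dyadic interval $I$, let $g_I$ be the largest power of two not exceeding $\sqrt{\tau|I|}/d$. The \emph{record} of $I$ consists of the values of $\gamma$ at its endpoints, rounded to $g_I\Z^d$. Apply Lemma~\ref{lem:graded} to the $\tau$-leaves, taking $y_i$ from the record of $J_i$ and using powers of two as amplitudes. This gives a tour with $O(\tau^{-1/3})$ vertices and length $1+O(\tau^{2/3})\le1+\eps$ whose hull contains $K$.

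We show that $O(\tau^{-1/3})$ bits describe this tour. That many bits describe the forest of heavy intervals and the records of the roots. If $I$ is heavy, then the points recorded for its children are within $O(\sqrt{V(3I)|I|})$ of the points recorded for $I$ or their midpoint. With a self-delimiting code for integers, they take $O(1+\log(V(3I)/\tau))$ further bits. Applying Theorem~\ref{thm:heavy} to each threshold $2^j\tau$, we get
\[
\sum_{I\text{ $\tau$-heavy}}\Bigl(1+\Bigl\lfloor\log_2\frac{V(3I)}\tau\Bigr\rfloor\Bigr)=\sum_{j\ge0}O\bigl((2^j\tau)^{-1/3}\bigr)=O(\tau^{-1/3}).
\]
So it suffices to decode all bit strings of length $O(\eps^{-1/2})$.
\end{proof}

\subsection{Counting the Heavy Intervals}\label{sec:heavy}

We start with a Caccioppoli-type inequality. For every dyadic interval $I$,
\begin{equation}\label{eq:cacc}
V(3I)=O\bigl(w(5I)^2/|I|\bigr).
\end{equation}
To see this, replace $\gamma$ on $3I$ by $\ell_{3I}$. On $5I$, the tour is still within $w(5I)$ of $\ell_{5I}$. Add a wiggle of amplitude $18w(5I)$ on $3I$. By Lemma~\ref{lem:cover}, the new hull contains $K$, so~\eqref{eq:min} and~\eqref{eq:replace} give~\eqref{eq:cacc}.

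The quantity $\kappa(I)=\sqrt{V(3I)/|I|^3}$ plays the role of curvature at the scale of $I$. It is less than $14$ for roots, and it grows by a factor of at most $\sqrt8$ from parent to child. For $j\ge4$, an interval of \emph{level $j$} is a maximal dyadic interval with $\kappa\ge3^j$. Such an interval $I$ has a grandparent $I'$ with $\kappa(I')<3^j$ and $9I\subseteq3I'$. Together with~\eqref{eq:cacc}, this yields
\begin{equation}\label{eq:level}
V(9I)=O(9^j|I|^3)\qquad\text{and}\qquad w(5I)=\Omega(3^j|I|^2).
\end{equation}
For a unit vector $u$, let $\sigma_u(I)=\sum_{s\in I}|\ip u{\nu(s)}|$ be the total turning in direction $u$. We can control it in one direction per interval.

\begin{lemma}\label{lem:direction}
Every interval $I$ of level $j$ has a unit vector $e_I$ such that $\sigma_{e_I}(5I)=O(3^j|I|)$, and $\sigma_u(5I)=\Omega(3^j|I|)$ for all unit vectors $u$ with $\ip u{e_I}\ge1/2$.
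\end{lemma}
\begin{proof}
Let $p=\gamma(s_0)$ and $q=\ell_{5I}(s_0)$ realize $w=w(5I)$, and put $e_I=(p-q)/w$. On $5I$, the derivative of $\ip u{\gamma-\ell_{5I}}$ has mean zero and variation at most $\sigma_u(5I)$. Thus $w\ip u{e_I}\le5|I|\sigma_u(5I)$, and~\eqref{eq:level} gives the second claim.

By averaging, choose non-vertex times $a$ and $b$ in the left and right components of $9I\setminus5I$ at which $|\gamma'-\ell_{9I}'|^2\le V(9I)/(2|I|)$. For $r\in[a,b]$, summation by parts and $|\gamma'|=1$ give
\[
\sum_{a<s<b}\ip{\nu(s)}{\gamma(s)-\gamma(r)}
=\frac12\int_a^r|\gamma'-\gamma'(a)|^2+\frac12\int_r^b|\gamma'-\gamma'(b)|^2=O(V(9I)).
\]
By linearity, the bound holds with any point of the hull of $\gamma([a,b])$ in place of $\gamma(r)$, in particular with $p$ and $q$. By Lemma~\ref{lem:normal},
\[
|\ip{\nu(s)}{p-q}|\le\ip{\nu(s)}{\gamma(s)-p}+\ip{\nu(s)}{\gamma(s)-q}.
\]
Hence $w\,\sigma_{e_I}(5I)=O(V(9I))$, and~\eqref{eq:level} gives the first claim.
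\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Color the unit sphere with $\chi=O(1)$ colors so that vectors of equal color have inner product at least $1/2$. Give $I$ the color of $e_I$. Let $I$ have level $i$, and let $j\ge i$. We claim that
\begin{equation}\label{eq:color}
\text{the intervals $J\subseteq I$ of level $j$ with the color of $I$ have total length $O(3^{i-j}|I|)$.}
\end{equation}
From any finite family of the intervals $5J$, select a minimal subfamily with the same union. It covers each point of $5I$ at most twice. By Lemma~\ref{lem:direction}, its total length is $O(3^{-j})\sum\sigma_{e_I}(5J)\le O(3^{-j})\,\sigma_{e_I}(5I)=O(3^{i-j}|I|)$, as claimed.

Every interval $I_N$ of level $N$ determines a chain $I_4\supseteq\dots\supseteq I_N$ in which $I_j$ has level $j$. Cut $\{4,\dots,N\}$ greedily into segments $[i,j]$, where $j$ is the last index for which $I_j$ has the color of $I_i$. There are at most $\chi$ segments, and hence at most $N^\chi$ ways to cut. For one fixed way, we apply~\eqref{eq:color} once per segment and find that the corresponding intervals $I_N$ have total length $O(3^{-N})$. So level $N$ has total length $O(N^\chi3^{-N})$. It follows that, for every $x>0$, the dyadic intervals with $\kappa\ge x$ cover a set of measure $O(x^{-5/6})$.

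An interval of length $h=y\tau^{1/3}$ is $\tau$-heavy if and only if $\kappa\ge y^{-3/2}$. So the number of heavy intervals of this length is at most
\[
h^{-1}\min\{1,O(y^{5/4})\}=\tau^{-1/3}\min\{y^{-1},O(y^{1/4})\}.
\]
The sum over all dyadic $h$ is $O(\tau^{-1/3})$.
\end{proof}

\section{Our Algorithms}\label{sec:alg}

\subsection{Any Fixed Dimension}

For each tour $T$ from Lemma~\ref{lem:templates}, we solve the LP of~\cite{AFHS}. It minimizes $\lambda\ge0$ over $(\lambda,x)\in\R\times\R^d$, subject to
\[
\lambda\min_{p\in T}\ip up\le c-\ip ux\le\lambda\max_{p\in T}\ip up
\]
for every input hyperplane $\{y:\ip uy=c\}$. The constraints say exactly that $\lambda T+x$ is feasible. An LP with a fixed number of variables is solvable in linear time~\cite{Megiddo}. We evaluate the lengths of the resulting tours up to a factor $1+\eps$ and return the best one. After rescaling $\eps$, this proves the first part of Theorem~\ref{thm:upper}.

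\subsection{Separators in Three Dimensions}

Now let $d=3$. Let $m$ be a parameter, which will be $\Ot(\eps^{-1/5})$, and let $\Ot$ hide powers of $\log m$. All thresholds $\tau$ are powers of two between $\tau_0=\Theta(m^{-8})$ and $1/2$.

\paragraph{The Grid.}
The first algorithm gives $\opt$ up to a factor $2$, which fixes the scale. To fix the position, normalize the input normals to have maximum norm $1$. Select a basis of their span greedily, always adding the normal farthest from the span of the earlier ones. Every normal then has coefficients $O(1)$ in this basis. For each basis vector $u$, we know $\ip u{\gamma(0)}$ up to $O(1)$, since $\gamma$ meets the corresponding hyperplane. So among $m^{O(1)}$ guesses we find a point $x$ with $|\ip u{x-\gamma(0)}|\le\tau_0/2$ for all input normals $u$.

Translate $\gamma$ so that $\gamma(0)=x$. Property~\eqref{eq:min} is preserved, and $\gamma$ passes within $\tau_0/2$ of every hyperplane. We work with a grid of spacing $\Theta(\tau_0)$ in a cube of side $O(1)$ around $x$. It has $m^{O(1)}$ points, and we take it fine enough that rounding moves a point by at most $\tau_0/2$.

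\paragraph{Sleeves.}
Let $J$ be a $\tau$-leaf. Bisect $J$, and keep bisecting the two outermost parts until they have length at most $\tau$. This partition is $\tau$-graded, and its parts have length at least $\tau/12$. Apply Lemma~\ref{lem:graded} with $y_i=\gamma(s_i)$, attach the loop $2\tau\xi$ at both ends, and round all vertices to the grid. We call the result the \emph{sleeve} of $J$ and write $W_J$ for its hull.

The sleeve has $O(\log m)$ vertices and length at most $|J|+O(\tau\log m)$. Sleeves of adjacent intervals share an endpoint. Before rounding, the hull contains the $\tau$-neighborhood of $\gamma(J)$. Hence $W_J$ contains the $(\tau_0/2)$-neighborhood of $\gamma(J)$. It also lies within $O(\sqrt{\tau|J|})$ of $\gamma(J)$.

The tour may pass through the interior of $K$, so a planar separator of the boundary of $K$ need not separate the tour. The next lemma overcomes this.

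\begin{lemma}\label{lem:few}
Let $\Delta$ be the hull of seven points $p_1,\dots,p_7$, each a vertex of the sleeve of some $\tau$-leaf. Then $\Delta$ meets $W_J$ for only $\Ot(1)$ of the $\tau$-leaves $J$.
\end{lemma}
\begin{proof}
Ignore the roots and the at most seven \emph{owner} leaves that supply the $p_i$. For any other leaf $J$ with $W_J\cap\Delta\ne\emptyset$, choose $s_J\in J$ and a convex combination $\sum\beta_ip_i$ within $O(\sqrt{\tau|J|})$ of $\gamma(s_J)$. Since $|J|\ge\tau/6$ and $\Delta$ has diameter $O(1)$, we may assume $\beta_i\ge\tau/7$ for all $i$. Group the leaves by $|J|$ and the numbers $\lfloor\log_2\beta_i\rfloor$. There are $\Ot(1)$ groups, and we fix one. Let $\Delta'\subseteq\Delta$ consist of all convex combinations with these values of $\lfloor\log_2\beta_i\rfloor$. This set is convex and, like a Macbeath region, satisfies
\begin{equation}\label{eq:mac}
2x'-x\in\Delta\quad\text{for all }x,x'\in\Delta'.
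\end{equation}

Sort the leaves of the group, keep every tenth time $s_J$, and consider the intervals $I$ between consecutive kept times. Each contains nine leaves of the group, and therefore contains $3\hat J$ for the parent $\hat J$ of the middle one. So $V(I)\ge\tau$. Discard the at most seven intervals that overlap an owner. Split the others into $\Ot(1)$ classes in which $V(I)\in[V_0,2V_0]$ and $|I|\in[h,2h]$. It suffices to bound the size $N$ of one class.

On each interval $I$ of the class, both $\gamma$ and $\ell_I$ stay within some distance $A=O(\sqrt{V_0h})$ of $\Delta'$. Replace $\gamma$ by $\ell_I$ on all $N$ intervals, and add a wiggle of amplitude $3A$ on just one of them. On the owners, replace $\gamma$ by their sleeves, joined to the original endpoints. By~\eqref{eq:replace}, the length changes by at most $-NV_0/2+O(V_0+\tau\log m)$.

The new hull contains $\Delta$. For each unit vector $u$, it also contains a point that exceeds some $x\in\Delta'$ by $2A$ in direction $u$. Averaging this point with the point in~\eqref{eq:mac}, we see that the hull exceeds every $x'\in\Delta'$ by $A$ in direction $u$. So it contains the $A$-neighborhood of $\Delta'$, and hence $K$. Now~\eqref{eq:min} gives $N=O(\log m)$.
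\end{proof}

Replace each input hyperplane by its two closed halfspaces. A tour is feasible if and only if it meets all of them. A set $S$ of leaves \emph{serves} a halfspace if the halfspace is within $\tau_0/2$ of $\gamma(J)$ for some $J\in S$. In that case it meets $W_J$.

We also need a short description of how halfspaces are split between two subproblems. Take the centroid $c$ of four grid points and a list of grid triangles whose planes avoid $c$. Let $Z$ be the union of the closed infinite cones from $c$ over the triangles. Let $X$ be the intersection of the closed halfspaces that contain $c$ and are bounded by the planes of the triangles. A \emph{classifier} consists of these data and a color, red or blue, for each component of $\R^3\setminus Z$. If $H$ is a halfspace and $H\cap X$ is nonempty and avoids $Z$, then this convex set lies in one component, and $H$ receives its color.

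\begin{lemma}\label{lem:sep}
Every nonempty set $S$ of $\tau$-leaves can be colored gray, red, and blue so that:
\begin{enumerate}[label=(\roman*),nosep]
\item $\Ot(\sqrt{|S|})$ leaves are gray, and each other color is used at most $2|S|/3$ times;
\item no red leaf is adjacent to a blue leaf;
\item for some classifier with $\Ot(\sqrt{|S|})$ triangles and components, every halfspace served by $S$ either meets a gray sleeve, or receives a color and is served by the leaves of that color.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the hull of all sleeves of $S$, and let $c$ be the centroid of four affinely independent vertices of $P$. Triangulate the boundary of $P$ without new vertices. Joining the $\Ot(|S|)$ triangles to $c$ divides $P$ into tetrahedra. Each leaf $J\in S$ puts unit weight on one triangle whose tetrahedron meets $W_J$.

By the planar separator theorem~\cite{LT}, deleting $O(\sqrt N)$ nodes splits a node-weighted planar graph on $N$ nodes into two mutually non-adjacent parts, each with at most two thirds of the weight. Apply this to the dual graph of the triangulation. Call the deleted triangles gray and the two parts red and blue. Also recolor gray one triangle at each of the four vertices defining $c$.

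The gray triangles define $Z$ and $X$. A red and a blue triangle can meet only in a vertex of a gray triangle. Hence each component of $\R^3\setminus Z$ meets cones of only one color, and we give it that color. By Euler's formula, there are $\Ot(\sqrt{|S|})$ components.

Color $J$ gray if $W_J$ meets $Z$, and otherwise give it the color of the component containing $W_J$. In the first case $W_J$ meets a gray tetrahedron, so Lemma~\ref{lem:few} bounds the number of gray leaves. In the second case $J$ has the color of the triangle carrying its weight. This proves~(i). Adjacent sleeves meet, which proves~(ii).

The hull of the gray sleeves contains all gray tetrahedra, and these cover $X\cap Z$. Thus, if $H$ is served by $S$ and avoids the gray sleeves, then $H\cap X$ avoids $Z$. Since $P\subseteq X$, the halfspace $H$ receives a color, and every $J\in S$ with $W_J\cap H\neq\emptyset$ has this color.
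\end{proof}

\subsection{The Recursion}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $d=3$]
We first decompose $\gamma$. Start with $\tau=1/2$ and the set $S$ of the eight roots. Given a nonempty set $S$ of $\tau$-leaves, do the following.
\begin{itemize}[nosep]
\item If $|S|<m^2$ and $\tau>\tau_0$, halve $\tau$ and replace each leaf by the new leaves that it contains.
\item Otherwise, \emph{split} $S$ by Lemma~\ref{lem:sep}. Set the gray leaves aside, and continue separately with the red and the blue leaves.
\end{itemize}
By superadditivity, a $\tau$-leaf contains at most three $(\tau/2)$-heavy intervals of each length. So halving $\tau$ multiplies $|S|$ by $O(\log m)$, and $|S|=\Ot(m^2)$ throughout. Each split therefore has $\Ot(m)$ gray leaves, and the splits are nested to depth $O(\log^2m)$. By Lemma~\ref{lem:sep}(ii), every $S$ consists of $\Ot(m)$ maximal runs of consecutive leaves.

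The gray leaves of all splits partition $[0,1]$, so their sleeves form a feasible tour $T$. Consider the splits at one depth and one threshold $\tau>\tau_0$. Their sets are disjoint and have at least $m^2$ leaves each. So an $\Ot(1/m)$ fraction of the $O(\tau^{-1/3})$ leaves turn gray, at extra cost $\Ot(\tau^{2/3}/m)$. Such splits exist only if $\tau=O(m^{-6})$, so this cost is $\Ot(m^{-5})$. The gray $\tau_0$-leaves cost $\Ot(\tau_0^{2/3})$ in total. Thus $|T|\le1+\Ot(m^{-5})$.

The algorithm searches for such a decomposition. A call receives a set of halfspaces and a list of pairs of grid points. It must connect each pair by a path so that the paths together meet all the halfspaces. The first call has all $2n$ halfspaces and the pair $(x,x)$. A call without pairs succeeds exactly if it has no halfspaces.

Any other call tries all ways to connect its pairs by $\Ot(m)$ steps between grid points, each labeled gray, red, or blue, together with all classifiers of size $\Ot(m)$. Gray steps become segments of the solution, and halfspaces meeting them are dropped. The guess is rejected if a remaining halfspace receives no color. Otherwise we recurse on the red steps with the red halfspaces, and likewise for blue. We stop at depth $O(\log^2m)$ and return the cheapest success, with distances rounded up to a sufficiently fine precision $m^{-O(1)}$.

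By induction, every returned tour is feasible. By Lemma~\ref{lem:sep}(iii), $T$ is among the candidates: its pairs are the rounded endpoints of the runs of $S$. A call has $2^{\Ot(m)}$ guesses, each processed in time $m^{O(1)}n$. So the total time is $2^{\Ot(m)}n$, and we choose $m=\Ot(\eps^{-1/5})$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Gap-ETH~\cite{Dinur,MR} implies that, for some $\eta>0$, no algorithm with running time $2^{o(m)}$ distinguishes satisfiable 3-CNF formulas with $m$ clauses from those in which every assignment violates at least $\eta m$ clauses. By the linear-size reduction of~\cite{PY}, we may assume that every variable occurs $O(1)$ times. By repeating literals, we may assume that every clause has exactly three.

We pass through an intermediate problem. A \emph{signed system} has a set $\Z_k$ of \emph{sites} and a collection of \emph{constraints}. A constraint is a set of two or three sites together with a sign $\pm$. Some constraints of size two are \emph{main}, and all others are \emph{side} constraints. Each site lies in $O(1)$ constraints, and in at most one main constraint of each sign.

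An \emph{assignment} gives each site a value in $\{+,-,0\}$. A main constraint holds if exactly one of its sites has its sign, and a side constraint holds if at least one does. A \emph{solution} is an assignment in which all constraints hold and every nonzero site lies in a main constraint of its sign.

Put $\omega=2\pi/k$ and $\theta_i=(i+\frac14)\omega$. A \emph{realization} in $\R^d$ consists of a closed curve $\Gamma(\theta)=(\cos\theta,\sin\theta,F(\theta))$ with $C^2$-norm $O(1)$ and, for each constraint $C$, an affine function $g_C$ with coefficients $O(1)$, such that:
\begin{itemize}[nosep]
\item the last $d-2$ coordinates of $\nabla g_C$ form a unit vector within $1/100$ of $\pm e_d$, according to the sign of $C$;
\item $g_C(\Gamma(\theta_i))=0$ for $i\in C$, and $g_C(\Gamma(\theta_i))\le-\Omega(r^2/k^2)$ if $i$ has cyclic distance $r\ge1$ from $C$.
\end{itemize}
All data must be computable to precision $k^{-O(1)}$ in polynomial time.

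\begin{lemma}\label{lem:reduce}
From a realized signed system one can compute in polynomial time $O(k)$ hyperplanes in $\R^d$ and a number $L=\Theta(1)$ with the following properties. If the system has a solution, then $\opt\le L+k^{-5}$. If every assignment violates at least $v\ge1$ constraints, then $\opt\ge L+\Omega(v/k^3)$.
\end{lemma}

We prove this in the next two subsections. We choose constants $R$, $D$, $M$, and $1/a$, each a sufficiently large integer in terms of the earlier ones, and assume that $k$ is large. Within the proof, hidden constants may depend on $R,D,M$ unless we say otherwise, but never on $a$. We first work with real coefficients.

\subsection{A Rigid Polygon}

Let $\bar\Gamma$ be the linear interpolant of $\Gamma$ at the angles $\theta_i$, and let $\tilde\Gamma=(1-1/M)\bar\Gamma+\Gamma/M$. Take the points $\tilde\Gamma(\theta_i+j\omega/M)$ for all $i$ and for $j\in\{0,R,R+1,\dots,M-1\}$. \emph{Flatten} them by multiplying the last $d-2$ coordinates by $a$. They form a closed polygon $Q$ with vertices $q_v$.

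Each site starts a \emph{long edge} of length $(1\pm10^{-4})\Lambda$, where $\Lambda=R\omega/M$. The other edges are \emph{short}, with lengths between $\Lambda/(2R)$ and $2\Lambda/R$. A \emph{cell} is the part of $Q$ between consecutive sites.

Let $t_v$ be the unit direction of $q_vq_{v+1}$, and let $z_v=t_{v-1}-t_v$. In the first two coordinates, $-\tilde\Gamma''$ is a measure pointing radially outward, with density at least $1/M$ and mass $O(1/k)$ per cell. Hence $|z_v|=\Theta(1/k)$, and the direction of $z_v$ is within $O(a)$ of the outward radial direction.

Let $b_1$ be parallel to $t_{v-1}+t_v$ and of length $|z_v|^2$. Let $b_2,\dots,b_{d-1}$ be pairwise orthogonal vectors of length $|z_v|$ that are orthogonal to $t_{v-1}$ and $t_v$. The \emph{pins} of $v$ are the $2d-1$ hyperplanes through $q_v$ with normals
\[
\frac{z_v}{2d-1}\qquad\text{and}\qquad\frac{z_v}{2d-1}\pm\zeta b_j\quad(1\le j<d),
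\]
where $\zeta>0$ is small in terms of $d$. These normals sum to $z_v$. If $y$ is the sum of a fraction $p\in(0,1)$ of them, then
\begin{equation}\label{eq:split}
1-|t_{v-1}-y|^2\ge\bigl(p(1-p)-O(\zeta)\bigr)|z_v|^2=\Omega(k^{-2}),
\end{equation}
where the constant in $O(\zeta)$ depends only on $d$. Our instance contains all pins and the $d$ axis-orthogonal hyperplanes through $q_0$. The \emph{excess} $\exc$ of a path is its length minus the distance between its endpoints.

\begin{lemma}\label{lem:rigid}
Let $T$ be a tour that meets these hyperplanes, with $|T|\le|Q|+a/k^2$. Then $T$ splits into alternating \emph{blocks} and \emph{pieces} $T_e$, where $e$ ranges over some of the edges of $Q$, and there are numbers $Y_e\ge0$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $\sum_e\bigl(\exc(T_e)+Y_e/k^3\bigr)\le|T|-|Q|$;
\item the two blocks next to $T_e$ lie within $O(Y_e/k)$ of the respective endpoints of $e$, and within $O(Y_e(1+Y_e)/k^2)$ of the line through $e$.
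\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Rough position.} Consider any sequence of such tours with $a\to0$ and $k\to\infty$, parametrized with constant speed. They are bounded, so a subsequence converges uniformly. The limit has length at most $2\pi$. Because of the pins with normal parallel to $z_v$, the hull of its planar projection contains the unit disk. So the projection is the unit circle, traversed once. The other coordinates are then constant, and they vanish because of the axis-orthogonal hyperplanes.

We may therefore parametrize $T$ periodically with unit speed so that it is as close to $(\cos s,\sin s,0)$ on one period as we like. Each pin meets the plane of this circle in a line close to the tangent at the angle of its vertex. So we can choose for each pin a hitting time within $1/100$ of that angle. Extend the vertices, pins, and hitting times periodically.

\emph{An identity for the length.} Let $y_v(s)$ be the sum of the normals of the pins of $v$ with hitting time at most $s$. Put $f(s)=t_{v_0}-\sum_{v>v_0}y_v(s)$ for any sufficiently small $v_0$. This function is periodic and does not depend on $v_0$. Summation by parts over one period gives $\int\ip f{T'}=\sum_v\ip{z_v}{q_v}=|Q|$, and so
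\begin{equation}\label{eq:id}
|T|-|Q|=\int\bigl(1-\ip f{T'}\bigr)=\frac12\int|T'-f|^2+\frac12\int\bigl(1-|f|^2\bigr).
\end{equation}
Expanding the square, we find
\[
1-|f|^2=\sum_v\bigl(1-|t_{v-1}-y_v|^2\bigr)+2\sum_{v<v'}\ip{z_v-y_v}{y_{v'}}.
\]
An \emph{inversion} at time $s$ consists of a pin of some $v$ that has not been hit and a pin of some $v'\ge v$ that has. Let $N(s)$ count the inversions. The two vertices of an inversion have angles within $1/10$, so the two normals have inner product $\Omega(k^{-2})$. Together with~\eqref{eq:split}, this gives $1-|f|^2=\Omega(N/k^2)$.

\emph{Pieces and blocks.} If $N(s)=0$, then the pins hit so far are exactly those of the vertices up to some $v$, and $f=t_v$. For fixed $v$ these times form an interval. If it is nonempty, it defines the piece $T_e$ of $e=q_vq_{v+1}$, which contributes at least $\exc(T_e)$ to~\eqref{eq:id}. Some piece exists, since otherwise $|T|-|Q|=\Omega(k^{-2})$. The blocks correspond to the closed time intervals between the pieces, and may be single points.

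Fix a block $B$, and write its contribution to~\eqref{eq:id} as $Y/k^3$. The pins hit during $B$ are exactly those of $r\ge1$ consecutive vertices. Since $N\ge1$ inside $B$, the bound on $1-|f|^2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:block}
|B|\le\int_BN=O(Y/k),\qquad\int_B|T'-f|=O(Y/k^2).
\end{equation}
Let $v$ be one of the $r$ vertices, and consider a time between the first and the last hit of its pins. Every unhit pin of a vertex up to $v$, and every hit pin of a later vertex, forms an inversion with a pin of $v$. Hence $|f-t_v|=O(N/k)$ at that time. By~\eqref{eq:block}, the hitting points of the pins of $v$ differ by $O(Y/k)$ along $t_v$ and by $O(Y/k^2)$ across it.

Let $x$ be one of these points. Each pin normal $z$ of $v$ has $|z|=O(1/k)$ and $|\ip z{t_v}|=O(k^{-2})$, so $|\ip z{x-q_v}|=O(Y/k^3)$. The same bound follows for $z_v$ and for every $b_j$. Thus $x-q_v$ is $O(Y/k)$ along $t_v$ and $O(Y/k^2)$ across it.

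All $r$ vertices therefore lie within $O(Y/k)$ of each other, so $r=O(1+Y)$. Throughout $B$ we have $|f-t_v|=O(r/k)$. By~\eqref{eq:block}, the whole block differs from $q_v$ by $O(Y/k)$ along $t_v$ and by $O(Y(1+Y)/k^2)$ across it. The same holds with $t_{v-1}$ in place of $t_v$. Let $Y_e$ be the mean of the values $Y$ of the two blocks next to $T_e$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduce}}

\paragraph{Constraint Hyperplanes.}
Let $\delta=1/(Dk^2)$, and let $G_C$ be $g_C/\delta$ composed with the inverse of the flattening. For each constraint $C$ we add the hyperplane $G_C=1$ if $C$ is main, and $G_C=1/2$ otherwise. We claim:
\begin{enumerate}[label=(P\arabic*),nosep]
\item $a\delta\nabla G_C$ is within $0.011$ of $\pm e_d$;
\item $G_C\le0.01$ on $Q$, and $|G_C|\le0.01$ on the long edges of the sites of $C$;
\item $G_C\le-Rr^2$ within half a cell of any site at distance $r\ge1$ from $C$.
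\end{enumerate}
Property (P1) is immediate. For the others, we use constants that are independent of $R,D,M$. We have $g_C\le0$ on $\bar\Gamma$, and passing from $\bar\Gamma$ to $Q$ changes $G_C$ by $O(D/M)$. Second differences of $g_C(\Gamma(\theta_i))$ are $O(k^{-2})$, so $|g_C|=O(k^{-2})$ at the neighbors of a site of $C$. Hence $|G_C|=O(DR/M)$ on its long edge, and (P2) holds even with $10^{-4}$. In (P3) we even get $-\Omega(Dr^2)$.

If two points at distance $l$ lie on the same side of a hyperplane, at distances $d_1$ and $d_2$ from it, then by reflection the least excess of a path that joins them and meets the hyperplane is
\begin{equation}\label{eq:reflect}
\sqrt{l^2+4d_1d_2}-l=\frac{4d_1d_2}{\sqrt{l^2+4d_1d_2}+l}.
\end{equation}
So meeting the hyperplane of a main constraint $C=\{i,j\}$ from either of its long edges costs $(1\pm5\cdot10^{-4})u_0$, where $u_0=2a^2\delta^2/\Lambda=\Theta(a^2/k^3)$.

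We need these two costs to be equal. Let $\chi$ be the affine function of the first two coordinates that is $1$ at site $i$ and $-1$ at site $j$, and has the smallest gradient. Within half a cell of a site at distance $r\ge0$ from $C$, we have $|\chi|\le3+3r$. So adding $\lambda\chi$ to $G_C$ with $|\lambda|\le10^{-3}$ preserves (P1)--(P3). The difference of the two costs changes sign over this range of $\lambda$. We choose $\lambda$ so that both have a common value $u_C\le1.01u_0$, and put
\[
L=|Q|+\sum_{C\text{ main}}u_C=|Q|+O(a^2/k^2).
\]

\paragraph{From a Solution to a Tour.}
Start with $Q$. For each main constraint $C$, take the site that has its sign, and replace its long edge by the shortest detour through $G_C=1$. The new tour has length $L$. The apex of the detour is the orthogonal projection of a point of the edge onto the hyperplane. By (P1) and (P2), it has $G_{C'}>1/2$ for every side constraint $C'$ of the same sign at this site. Since $G_{C'}<1/2$ on $Q$, the tour is feasible.

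\paragraph{From a Tour to an Assignment.}
Let $T$ be feasible. We find an assignment that violates $O((|T|-L)/u_0)$ constraints. There are $O(k)$ constraints, so this is trivial if $|T|>|Q|+a/k^2$. Otherwise apply Lemma~\ref{lem:rigid}. Charge each constraint to one edge $e$ such that $T_e$ or the following block meets its hyperplane. Let $\mathcal C_e$ be the set of constraints charged to $e$, and define the \emph{surplus}
\[
s_e=\exc(T_e)+Y_e/k^3-\sum_{C\in\mathcal C_e\text{ main}}u_C.
\]
Then $\sum_es_e\le|T|-L$. Call $e$ \emph{active} if it is the long edge of a site $i$, all constraints in $\mathcal C_e$ contain $i$ and have the same sign, and one of them is main. We claim that
\begin{equation}\label{eq:surplus}
s_e\ge0\ \text{ for active $e$},\qquad s_e=\Omega(|\mathcal C_e|u_0)\ \text{ for all other $e$}.
\end{equation}
This suffices. Give the site of each active edge the sign of its charged constraints, and give all other sites the value $0$. Every constraint charged to an active edge then holds. For a main constraint, the second site cannot get the same sign, because it lies in no other main constraint of that sign.

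To prove~\eqref{eq:surplus}, write $\exc(T_e)+Y_e/k^3=bu_0$, so that $Y_e=O(a^2b)$. A path with excess $x$ and chord length $l$ stays within $\sqrt{x(l+x)}$ of its chord. Also, over a distance $y$ beyond the ends of $e$, the polygon $Q$ deviates from the line through $e$ by $O(y^2+y/k)$. Combine these facts with Lemma~\ref{lem:rigid}(ii). Each point of $T_e$ or the following block is within $a\delta h$ of a point of $Q$ that is at most $O(a^2b)$ cells from $e$, where
\[
h=\sqrt{2b|e|/\Lambda}+O(a)(1+b)^2 .
\]
By (P1), each $G_C$ differs by at most $2h$ between the two points.

\emph{Case 1: $b\ge\sqrt R$.} By (P3), every charged constraint has a site within $2+2b^{1/4}+O(\sqrt a)\,b$ cells of $e$. The number of constraints per site is bounded independently of $R$. So for large $R$ and small $a$ we get $|\mathcal C_e|\le b/3$, and $s_e\ge|\mathcal C_e|u_0$.

\emph{Case 2: $b<\sqrt R$ and $e$ is short.} Then $h\le2R^{-1/4}+O(a)<1/5$, and $\mathcal C_e$ is empty by (P2).

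\emph{Case 3: $b<\sqrt R$ and $e$ is the long edge of site $i$.} Then $2h<R$, so by (P3) every $C\in\mathcal C_e$ contains $i$. By (P1), (P2), and Lemma~\ref{lem:rigid}(ii), on each neighboring block $G_C$ is within $O(Y_e/a)=O(a)$ of its value at the corresponding endpoint of $e$. In particular, the hyperplane of $C$ is met by $T_e$ itself.

Suppose that $e$ is active, with main constraint $C$. Replacing the endpoints of $e$ by those of $T_e$ changes $l,d_1,d_2$ in~\eqref{eq:reflect} by factors $1\pm O(Y_e/a)$. Hence
\[
\exc(T_e)\ge u_C-O(aY_e/k^3)\ge u_C-Y_e/k^3,
\]
and $s_e\ge0$.

Suppose that $e$ is not active and $\mathcal C_e\ne\emptyset$. For each sign, let $h_\pm$ be $1$ if $\mathcal C_e$ contains a main constraint of that sign, $\frac12$ if it contains only side constraints of that sign, and $0$ if it contains none. Project $T_e$ orthogonally along its chord to a closed curve through the origin, and let $p$ be the length of this curve. By (P1) and (P2), if $h_\pm>0$, the curve reaches at least $a\delta(h_\pm-0.012)-0.011\,p/2$ in direction $\pm e_d$. It follows that $p\ge1.9a\delta(h_++h_-)$. Since $|T_e|^2\ge l^2+p^2$ for the chord length $l$, we get
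\[
\exc(T_e)\ge0.8(h_++h_-)^2u_0 .
\]
Up to symmetry, $(h_+,h_-)$ is $(\frac12,0)$, $(\frac12,\frac12)$, $(1,\frac12)$, or $(1,1)$, with $0$, $0$, $1$, or $2$ main constraints, respectively. In each case $s_e\ge0.2u_0$, while $|\mathcal C_e|=O(1)$. This proves~\eqref{eq:surplus}.

\paragraph{Rounding.}
Compute $L$ and the normalized coefficients of all hyperplanes to precision $k^{-10}$, finding each $\lambda$ by bisection, and clear denominators. Feasible tours of length at most $10$ lie in a bounded region. So $O(k)$ detours of length $O(k^{-10})$ convert such tours between the exact and the rounded instance. Since $a$ is a constant, Lemma~\ref{lem:reduce} follows.\qed

\subsection{Four and More Dimensions}\label{sec:four}

For each occurrence of a literal in the formula, create two sites, a \emph{variable terminal} and a \emph{clause terminal}, and join them by a main constraint. The terminals of each clause form a side constraint. So do any two variable terminals that belong to opposite literals of one variable. All signs are $+$.

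A satisfying assignment gives a solution: put $+$ on the clause terminals of true literals and on the variable terminals of false literals. Conversely, given values of the sites, make a variable true if some terminal of its positive literal is not $+$. A clause is then satisfied whenever its side constraint holds, the side constraints of its variables hold, and none of its occurrences has $+$ on both terminals. So $v$ violated constraints lead to $O(v)$ violated clauses.

To realize this system in $\R^4$, take $F(\theta)=(\sin2\theta,-\cos2\theta)$ and $k=\Theta(m)$. Fix four disjoint closed arcs in $|\theta|\le10^{-3}$. Place the positive variable terminals in the first arc and the negative ones in the second. Place two terminals of each clause at consecutive sites of the third arc, and its remaining terminal in the fourth.

Affine functions on $\Gamma$ are the trigonometric polynomials of degree at most two. For a constraint with two sites at angles $\alpha$ and $\beta$, take
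\[
g_C=-2\bigl(1-\cos(\theta-\alpha)\bigr)\bigl(1-\cos(\theta-\beta)\bigr).
\]
For three sites at angles $\alpha\pm\omega/2$ and $\beta$, replace the first $1$ by $\cos(\omega/2)$. In both cases $|\alpha-\beta|=\Omega(1)$, which gives the required quadratic decay. The last two coordinates of the gradient are $(-\sin(\alpha+\beta),\cos(\alpha+\beta))$, as required.

By Lemma~\ref{lem:reduce}, a $(1+\eps)$-approximation with a suitable $\eps=\Theta(m/k^3)=\Theta(m^{-2})$ solves the gap problem. This proves Theorem~\ref{thm:lower} for $d=4$. For $d>4$, replace each hyperplane $H$ by $H\times\R^{d-4}$, which does not change $\opt$.

\subsection{Three Dimensions}

\paragraph{A Lattice on the Circle.}
Let $W=\Theta(m)$ be an integer, $k=8000W^2$, and $b=k/2+W$. We label distinct sites by the points of $\{0,\dots,W-1\}^2$, according to
\[
(j,2r)\mapsto k/8+j+rb,\qquad(j,2r+1)\mapsto-(k/8+j+rb).
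\]
Their angles are within $10^{-3}$ of odd multiples of $\pi/4$. Triples of the form $\{i,-i,-i-1\}$ triangulate the strip between rows $2r$ and $2r+1$, and we give this strip the sign $+$. Triples of the form $\{i,b-i,b-i-1\}$ triangulate the strip between rows $2r+1$ and $2r+2$, and we give this strip the sign $-$. The result is a square grid with one diagonal in each square. We show that, away from the boundary, every triangle and every edge of a strip can be realized as a constraint with the sign of the strip. Horizontal edges are thus available with both signs.

Let $\psi=W\omega/2$ and $F(\theta)=|\sin\theta|-|\cos(\theta-\psi)|$. A triangle of sign $+$ has angles $\alpha$ and $-\alpha\pm\omega/2$. Since $F$ has period $\pi$, we may assume that $|\alpha|$ is close to $\pi/4$. For $|\theta|\le\pi$,
\begin{equation}\label{eq:support}
F(\theta)+\cos(\theta-\psi)+\frac{\cos\alpha\cos\theta-1}{\sin|\alpha|}\le-\frac{1-\cos(|\theta|-|\alpha|)}{\sin|\alpha|},
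\end{equation}
with equality near $\pm\alpha$. The left side is an affine function of $\Gamma(\theta)$ with last coefficient $1$. Add to it
\[
\frac{1-\cos(\omega/2)}{\sin|\alpha|}\cdot\frac{\cos(\theta+\alpha)-\cos2\alpha}{\cos(\omega/2)-\cos2\alpha}.
\]
The sum vanishes at the three sites. The added term is at most $(1+o(1))\omega^2/(8\sin|\alpha|)$, and every other site is at least $\omega$ away from $\pm\alpha$. So the quadratic decay in~\eqref{eq:support} survives. Triangles of sign $-$ follow by symmetry: the map $\theta\mapsto\pi/2+\psi-\theta$ negates $F$ and turns their angles into the form above.

For a non-horizontal edge, average the functions of its two triangles. For a horizontal edge with angles $\beta\pm\omega/2$, add $\cos(\theta-\beta)-\cos(\omega/2)$ to the function of its triangle in the strip. Finally, smooth $F$ within $1/100$ of its four kinks, changing it by at most $1/20$, so that its $C^2$-norm is $O(1)$. This does no harm, since the right side of~\eqref{eq:support} is below $-1/5$ there.

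\paragraph{A Planar Formula.}
Draw the incidence graph of the formula in an $O(m)\times O(m)$ grid, allowing edges to cross. Replace each crossing by Lichtenstein's crossover~\cite{Li}. This is a planar formula of constant size, which is satisfiable exactly when the variables at opposite ends agree. Then replace each variable that has more than three occurrences by a cycle of implications among copies.

These changes are local. They give a planar formula, drawn in an $O(m)\times O(m)$ grid, with two or three literals per clause and at most three occurrences per variable. It is satisfiable if the original formula is. A violated clause spoils the values carried along only $O(1)$ edges of the original incidence graph. So if every assignment violates $\eta m$ original clauses, then every assignment violates $\Omega(m)$ new ones.

\paragraph{The Signed System.}
Enlarge the drawing by a constant factor. Represent each variable and each clause by a copy of the triangle $(0,0),(0,1),(1,1)$ in a strip of sign $+$, and use its corners as terminals. Impose the side constraints of Section~\ref{sec:four}, with sign $+$. Give each terminal a \emph{pendant} main constraint of sign $+$, on a horizontal edge pointing away from the triangle.

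Join the two terminals of each occurrence by a \emph{wire}. This is a lattice path whose edges are main constraints with alternating signs, the first and the last being $-$. The wires can be routed disjointly along the drawing, as follows. They leave their terminals through the two neighboring strips, which have sign $-$, and a few diagonal steps separate the two upper wires. While a wire keeps going up or down, the signs alternate automatically. Horizontal edges can take either sign, so we only need each horizontal run to have the parity that suits the following vertical run. If the parity is wrong, replace the last edge of the preceding vertical run by the diagonal that starts at the same site. This changes the length of the horizontal run by one.

If all constraints of a wire hold and one terminal is $+$, then the values alternate along the wire, and the other terminal is $-$. So the argument of Section~\ref{sec:four} turns $v$ violated constraints into $O(v)$ violated clauses. Conversely, given a satisfying assignment, put $+$ on the same terminals as in Section~\ref{sec:four} and alternate along each wire. Give the outer site of a pendant the value $+$ if its terminal is $-$, and give all remaining sites the value $0$. This is a solution.

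Since $k=\Theta(m^2)$, Lemma~\ref{lem:reduce} shows that a suitable $\eps=\Theta(m/k^3)=\Theta(m^{-5})$ suffices to solve the gap problem. This completes the proof of Theorem~\ref{thm:lower}.\qed

\section{Extensions and Discussion}\label{sec:disc}

Our reductions run in polynomial time and have an inverse polynomial gap already for $v=1$. Applied to 3-SAT with bounded occurrences, they show that there is no fully polynomial-time approximation scheme for any $d\ge3$ unless $\mathrm P=\mathrm{NP}$.

For $d=3$, our upper and lower bounds still differ by a polylogarithmic factor in the exponent, and we do not know which of them can be improved. We have not optimized the dependence of the constants on $d$. Finally, we have treated closed tours only, whereas the scheme of~\cite{AFHS} also covers the path version.

\end{document}
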